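\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ax}{Ax}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\cgp}[1]{\overline{\langle #1\rangle}}

\begin{document}

\title[Hasse principle for equations in one unknown]
{The Hasse principle for equations in one unknown over free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a free group of finite rank. We prove that a system of equations in one unknown over $F$ has a solution in $F$ as soon as it has one in every finite solvable quotient of $F$. By a theorem of Coulbois and Khelif, this is false for equations in several unknowns. As an application, finite quotients decide whether $F$ is a retract of a group generated by $F$ and one more element. We also show that a system with only finitely many solutions in $F$ has no further solution in the prosolvable completion of $F$.
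\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A solution of an equation over a group gives a solution in every finite quotient, and one would like to know for which equations this necessary condition is also sufficient. Over free groups, this is the case for $XgX^{-1}=h$ (\cite{Ste}), for $X^n=g$ (Lubotzky and Thompson \cite{Th}, see also \cite{Da}) and for $[X,Y]=g$ (Khelif \cite{Kh}). In the other direction, Coulbois and Khelif \cite{CK} found an equation in several unknowns which is solvable in every finite quotient of a free group but not in the group itself. Further examples were given by Durnev and Zetkina \cite{DZ}. For equations in one unknown, the solutions in the free group have been studied since Lyndon \cite{Lyn} and are completely described (\cite{Ap}, \cite{CR}). This description gives no information on finite quotients, and as far as we know the local-global question for these equations has remained open. The purpose of this paper is to answer it.

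We begin with some notation. Let $F$ be a free group with basis $a_1,\dots,a_r$. We assume $r\ge2$, the case of rank one being elementary. We denote by $G$ the prosolvable completion of $F$, by $G_p$ its pro-$p$ completion, and by $O_p$ the kernel of $G\to G_p$. For a closed subgroup $\Pi$ of $G$, we write $\Pi'$ for its closed commutator subgroup.

A \emph{system of equations in one unknown} is a subset $S$, finite or not, of $F*\gp X$. It is \emph{non-trivial} if it contains an element other than $1$. If $Q$ is a group equipped with a homomorphism $F\to Q$, we put
$$S(Q)=\{x\in Q: w(x)=1 \text{ for all } w\in S\}.$$
Then $S(F)\subseteq S(G)$. By compactness, $S(G)\neq\emptyset$ if and only if $S(Q)\neq\emptyset$ for every finite solvable quotient $Q$ of $F$.

Our main result is the following Hasse principle.

\begin{thm}{\rm (Corollary~\ref{hasse})}
A system of equations in one unknown over $F$ which has a solution in every finite solvable quotient of $F$ has a solution in $F$.
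\end{thm}

Nilpotent quotients are not enough, see Example~\ref{nilp}. The theorem is deduced from a description of $S(G)$.

\begin{thm}{\rm (Theorem~\ref{main})}
Let $S$ be a non-trivial system and let $x\in S(G)\setminus F$. Then there are $g,u\in F$ with $u\neq1$, and $\lambda\in\Zh\setminus\Z$, such that
$$g\gp u\subseteq S(F)\qquad\text{and}\qquad x\equiv gu^\lambda \pmod{O_p'}\quad\text{for all primes } p.$$
\end{thm}

The next statement is a counterpart for free groups of Stoll's theorem on finite subschemes of abelian varieties (\cite{Sto}, Theorem 3.11).

\begin{thm}{\rm (Corollary~\ref{finite})}
If $S(F)$ is finite, then $S(G)=S(F)$.
\end{thm}

Let us outline the proof. Given $x\in S(G)$, we study the abstract group $H=\gp{F,x}$. In \S\ref{novikov} we expand the Fox derivatives of $x$ as Novikov series. The possibility of doing so comes from Kielak's method \cite{Ki} for the towers introduced by Agol \cite{Ag}. The fact that $x$ exists in all finite solvable quotients forces a bound on the supports of these series. This is in the spirit of the detection of fibrations by twisted Alexander polynomials \cite{FV}. In \S\ref{split} we write a finite index subgroup of $H$ as the mapping torus of an automorphism of a free product (compare \cite{KL}). The bound excludes an expanding train track, and $H$ splits over a cyclic group. In \S\ref{single} we treat the equations with a single coefficient, and in \S\ref{final} we reduce to this case by a Nielsen argument on trees.

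Besides standard facts on trees \cite{Se} and on profinite groups \cite{RZ}, the proof uses a theorem of Farkas and Snider, the existence of train tracks for free products, and the algebraic annulus theorem together with Stallings' theorem on ends. They are recalled where they are needed.

\section{Derivations and Novikov series}\label{novikov}

The aim of this section is to attach formal series to a solution in $G$ (Lemma~\ref{extend}) and to bound their supports (Theorem~\ref{bounded}). We will often use that $\Zh/\Z$ is torsion-free.

\subsection{Derivations}
A derivation is a map $d$ from a group to a left module such that $d(gh)=d(g)+g\,d(h)$. Every derivation $d:F\to\Z[F]$ extends to a continuous derivation $G\to\Zh[[G]]$, still denoted by $d$. This applies to the Fox derivatives $\partial=(\partial_1,\dots,\partial_r)$. We view an element of $\Zh[[G]]^r$ as a measure on the set of \emph{edges} $G\times\{1,\dots,r\}$.

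If $u\in F\setminus\{1\}$ is cyclically reduced, then $\partial u$ is the signed sum of the edges of a fundamental segment of the axis $\Ax(u)$ of $u$ in the Cayley tree. These edges lie in distinct $\gp u$-orbits. Consequently, for any $u\in F\setminus\{1\}$, the image of $\partial u$ modulo the left action of $\gp u$ is non-zero.

\begin{lem}\label{basic}
\begin{enumerate}
\item For every closed subgroup $\Pi$ of $G$, the group $\Pi/\Pi'$ is torsion-free. For every open normal subgroup $V$, the group $G/V'$ is torsion-free. In particular $G$ is torsion-free.
\item If $x\in G$ and $xu_1x^{-1}=u$ with $u,u_1\in F\setminus\{1\}$, then $x\in\cgp u F$.
\item If $x\in G$ and $x^n\in F$ for some $n\geq1$, then $x\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An open subgroup $V$ is the prosolvable completion of $F\cap V$, so $V/V'$ is a free $\Zh$-module. The group $\Pi/\Pi'$ is the inverse limit of the $V/V'$ with $V\supseteq\Pi$. If $g$ has finite order modulo $V'$, its class in the abelianization of $\gp gV$ is torsion, hence trivial. So $g\in V$, and then $g\in V'$.

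(2) Write $u=u_0^k$, where $u_0$ generates the centralizer of $u$ in $F$. The map $\mu\mapsto u_0^\mu$ is injective on $\Zh$, because $F$ embeds in every $G_p$. Hence $\cgp u\cap F=\gp u$. We have $(1-u)\partial x+x\,\partial u_1=\partial u$. Modulo the left action of $\cgp u$, the first term vanishes and the right-hand side does not. Comparing supports gives $x\in\cgp uF$.

(3) By (1) we may assume $u=x^n\ne1$. By (2), $x=zf$ with $z\in\cgp u$ and $f\in F$. Then $f$ commutes with $u$, so $x=u_0^\mu$ with $n\mu=k$. Thus $\mu\in\Z$.
\end{proof}

\begin{lem}\label{domain}
Let $\Gamma$ be a finitely generated torsion-free group with an abelian normal subgroup $M$ of finite index. For every non-zero $f\in\Z[\Gamma]$ there is $q\in\Z[\Gamma]$ such that $qf=fq$ is a non-zero element of $\Z[M]$, central in $\Z[\Gamma]$.
\end{lem}

\begin{proof}
The rational group algebra of a torsion-free virtually polycyclic group has no zero divisors \cite{FS}. As $\Q[\Gamma]$ is finite over its central subring $\Q[M]^\Gamma$, the element $f$ satisfies a polynomial equation over this subring with non-zero constant term. It remains to clear denominators.
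\end{proof}

\begin{definition}
An element $x\in G$ is \emph{algebraic} if $w(x)=1$ for some $w\ne1$ in $F*\gp X$.
\end{definition}

Let $x$ be algebraic and let $H=\gp{F,x}$. For $w\in F*\gp X$ and a derivation $d:F\to\Z[F]$, we have
$$d(w(x))=D_w\,d(x)+E_w,\qquad D_w,E_w\in\Z[H],$$
where $D_w$ is the image of $\partial w/\partial X$. We fix a relation $w_0(x)=1$ such that $D:=D_{w_0}\neq0$. A shortest non-trivial relation has this property, since it describes an embedded circuit in the Cayley graph of $H$.

For an open normal subgroup $V$ of $G$, put
$$H_V=H\cap V,\qquad \Gamma_V=H/(H\cap V'),\qquad M_V=H_V/(H\cap V').$$
Then $H=FH_V$, the group $M_V$ is free abelian of finite rank, and Lemma~\ref{domain} applies to $M_V\subseteq\Gamma_V$.

\subsection{Novikov series}
Let $U$ be an open normal subgroup of $G$, let $\eta:M_U\to\R$ be a homomorphism, and let $H_U\subseteq H_1\subseteq H$ be a subgroup. We denote by $\Lambda(H_1,\eta)$ the space of formal sums $\sum_{h\in H_1}c_hh$, with $c_h\in\Q$, such that for all $v\in H_1$ and $c\in\R$ only finitely many $k\in H_U$ satisfy $c_{vk}\ne0$ and $\eta(k)\le c$. It is a free right module of finite rank over the Novikov ring $\Lambda(H_U,\eta)$. The ring $\Q[H_1]$ acts on the left, by matrices with entries in $\Q[H_U]$.

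The following is a variant of Kielak's argument. We include a proof because our characters have to be trivial on $H\cap U'$.

\begin{prop}\label{invert}
Let $\Theta$ be a finite set of non-zero elements of $\Q[H]$. There are an open normal subgroup $U$ and a homomorphism $\varphi:M_U\to\Z$, with $\varphi(F\cap U)=\Z$, such that the elements of $\Theta$ act bijectively on $\Lambda(H,\varphi)$ and on $\Lambda(H,-\varphi)$.
\end{prop}

\begin{proof}
Choose $U$ such that the support of each element of $\Theta$ injects in $G/U$. Let $G=V_0\supseteq\dots\supseteq V_n=U$ be the inverse image of the derived series of $G/U$, and put $H_j=H\cap V_j$.

A \emph{height of slope $\eta$} on $H_j$ is a function $\ell:H_j\to\R$ such that $\ell(hk)=\ell(h)+\eta(k)$ for $k\in H_U$. A right $H_U$-linear endomorphism of $\Q[H_j]$ \emph{raises} $\ell$ if it sends each $h$ to an element supported in $\{\ell>\ell(h)\}$. An element $f$ acts bijectively on $\Lambda(H_j,\eta)$ if and only if there is such an endomorphism $Q$ for which $1-Qf$ and $1-fQ$ raise $\ell$. In one direction one truncates the inverse, and in the other one sums a geometric series. In particular, bijectivity is an open condition on $\eta$.

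We prove the following by descending induction on $j$. Given finitely many non-zero $f\in\Q[H_j]$ whose supports inject in $G/U$, there is $\eta$ such that they all act bijectively on $\Lambda(H_j,\pm\eta)$. For $j=n$ they are monomials and there is nothing to prove.

Let $j<n$, and let $\varphi_j:H_j\to\R$ be a homomorphism with kernel $H\cap V_j'\subseteq H_{j+1}$. The part of $f$ where $\varphi_j$ is minimal is of the form $hf_0$, with $f_0\in\Q[\Ker\varphi_j]$. Likewise the part where it is maximal is $h_1f_1$. Apply the induction hypothesis to the conjugates of all the $f_0,f_1$ by a transversal of $H_j/H_{j+1}$. We get $\eta_1$ such that all the $f_0,f_1$ act bijectively on $\Lambda(H_j,\pm\eta_1)$.

Let $\ell$ be a height of slope $\eta_1$, and choose $Q$ such that $1-Qf_0$ and $1-f_0Q$ raise $\ell$. Replacing $Q$ by its homogeneous part of degree $0$ for $\varphi_j$, we may assume that $Q$ preserves $\varphi_j$. Since $h^{-1}f-f_0$ raises $\varphi_j$, both $1-Qh^{-1}f$ and $1-h^{-1}fQ$ raise $\varphi_j+\epsilon\ell$ for small $\epsilon>0$. The same argument applies to $f_1$ and the opposite height. So $\eta=\varphi_j|_{H_U}+\epsilon\eta_1$ is suitable.

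For $j=0$, the suitable $\eta$ form a non-empty open cone. The abelianization of $F\cap U$ has rank at least $2$, and it is a direct summand of $M_U$ because $\Zh/\Z$ is torsion-free. Hence the cone contains an integral point $\varphi$ with $\varphi(F\cap U)=\Z$.
\end{proof}

Fix $U$ and $\varphi$ as in the proposition, for a set $\Theta$ containing $D$. Put $\Lambda^\pm=\Lambda(H,\pm\varphi)$. Let $V\subseteq U$ be an open normal subgroup of $G$, always chosen small enough for $D$ to be non-zero in $\Z[\Gamma_V]$. Since $\varphi$ is trivial on $H\cap V'$, a series $z\in\Lambda^\pm$ has a well-defined image $\bar z$, which is a series on $\Gamma_V$. We will use two remarks.
\begin{enumerate}
\item[(a)] If $\bar z=0$ for all small $V$, then $z=0$. Indeed, $z$ has finitely many terms in each left coset of $\Ker(\varphi:H_U\to\Z)$.
\item[(b)] A non-zero element of $\Q[\Gamma_V]$ acts injectively on the series $\bar z$. This follows from Lemma~\ref{domain}, since the Novikov ring of $M_V$ is a domain.
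\end{enumerate}

\begin{lem}\label{extend}
Every derivation $d:F\to\Z[F]$ extends to derivations $\xi^\pm:H\to\Lambda^\pm$. For each $V$ as above, there is a non-zero $\delta\in\Z[M_V]$, central in $\Z[\Gamma_V]$, such that
\begin{equation}\label{compare}
\delta\,\overline{\xi^+(h)}=\delta\,\overline{\xi^-(h)}=\delta\,\overline{d(h)}\in\Z[\Gamma_V]\qquad\text{for all }h\in H,
\end{equation}
where $\overline{d(h)}$ is the image of $d(h)$ in $\Zh[[G/V']]$.
\end{lem}

\begin{proof}
Put $E=E_{w_0}$, and extend $d$ to $F*\gp X$ by $\xi^\pm(X)=-D^{-1}E\in\Lambda^\pm$. Let $\delta=qD$ be given by Lemma~\ref{domain}. For every word $w$, the three elements $\delta\,\overline{\xi^\pm(w)}$ and $\delta\,\overline{d(w(x))}$ are equal to $-D_wqE+\delta E_w$. If $w(x)=1$, then $\xi^\pm(w)=0$ by (a) and (b). So $\xi^\pm$ factors through $H$.
\end{proof}

\subsection{A bound for the supports}

\begin{thm}\label{bounded}
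Let $W$ be an open normal subgroup of $G$ and let $\psi:W\to\Zh$ be a continuous homomorphism with $\psi(H_W)\subseteq\Z$. Then for all $h,v\in H$, the function $\psi$ is bounded on $H_W\cap v^{-1}\supp\xi^+(h)$.
\end{thm}

\begin{proof}
We may shrink $W$ so that $W\subseteq U$. We may assume $\psi\neq 0$ and, after dividing it by an integer, $\psi(H_W)=\Z$. We call $\psi$ the degree. Since $\xi^+(h)\in\Z[H]\xi^+(x)+\Z[H]$, it suffices to treat $h=x$.

Write $\xi^+(x)=\sum_{i=1}^nv_iz_i$, where the $v_i$ form a transversal of $H/H_W$ and the $z_i$ are Novikov series on $H_W$. The equation $D\xi^+(x)=-E$ becomes $Pz=e$. Here $P$ and $e$ have entries in $\Z[H_W]$, say with degrees in $[-c,c]$, and $P$ is invertible over the Novikov ring of $H_W$. Fix $V\subseteq W$ and put $M=M_V$. By (a), applied to each homogeneous component, it is enough to bound the degrees occurring in $\bar z_i$ independently of $V$.

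\emph{Step 1. Only finitely many degrees occur in $\bar z_i$.} Decompose $\bar z_i$ along the cosets of $M$, and let $\zeta$ be one of the resulting series on $M$. By \eqref{compare},
$$f:=\delta\zeta\in\Z[M]\cap\delta\,\Zh[[V/V']].$$
Let $M_0=\Ker(\psi|_M)$. Define the width of a non-zero element of $\Z[M]$ as the difference between its largest and smallest degrees. Euclidean division over the fraction field of $\Z[M_0]$ gives
$$gf=\delta q+\rho,\qquad 0\ne g\in\Z[M_0],\quad q,\rho\in\Z[M],$$
where either $\rho=0$ or $\rho$ has smaller width than $\delta$.

Suppose that $\rho\ne0$. Every finite subset of $M$ injects in a finite quotient of $V/V'$. So there is a continuous complex character $\chi$ of $V/V'$ which does not vanish on the product of the non-zero homogeneous components of $\delta$ and $\rho$. Let $\mathcal O$ be the ring generated by the values of $\chi$, and consider
$$\Z[M]\longrightarrow\mathcal O[Z^{\pm1}],\qquad k\longmapsto k_\chi=\chi(k)Z^{\psi(k)}.$$
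For any finite quotient ring $R$ of $\mathcal O[Z^{\pm1}]/(\delta_\chi)$, the same formula defines a continuous homomorphism $\Zh[[V/V']]\to R$. Hence $f_\chi$ vanishes in $R$. Finitely generated commutative rings are residually finite, so $\delta_\chi$ divides $f_\chi$, and therefore $\rho_\chi$. This contradicts the inequality of the widths.

Thus $g\zeta=q$. As $g$ is homogeneous, almost all homogeneous components of $\zeta$ are killed by $g$, and they vanish.

\emph{Step 2. The uniform bound.} Let $\Delta=H_W/(H\cap V')$. Each homogeneous piece of $\Q[\Delta]$ is free of rank one over the piece of degree $0$, which is a noetherian domain. Fix $i$ and put $m=2cn$. We look for a row vector $q$ over $\Q[\Delta]$, with degrees in $[0,m]$, such that $(qP)_j=0$ for $j\neq i$. This is a left linear system with $n(m+1)$ unknowns and $(n-1)(m+2c+1)<n(m+1)$ equations, so it has a non-zero solution. As $P$ is invertible, $(qP)_i\ne0$, and
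$$(qP)_i\,\bar z_i=qe.$$
Both $(qP)_i$ and $qe$ have degrees in $[-c,m+c]$. By Step 1 and (b), the largest degrees add up in this product, and so do the smallest ones. Hence the degrees of $\bar z_i$ lie in $[-m-2c,m+2c]$.
\end{proof}

\section{Splittings over cyclic subgroups}\label{split}

We keep $x$, $H$, $U$ and $\varphi$ as above. In this section we show that $H$ can be reduced to $F$ by a finite sequence of splittings over cyclic groups (Theorem~\ref{hierarchy}). The trivial group counts as cyclic, and groups act on trees without inversions.

Put $N=F\cap U$ and $K=\Ker(\varphi:H_U\to\Z)$. Choose a basis $t,b_1,\dots,b_k$ of $N$ with $\varphi(t)=1$ and $\varphi(b_i)=0$. Then $A=N\cap K$ is free on the elements $b_{i,n}=t^nb_it^{-n}$, $n\in\Z$. We have $H_U=K\gp t$ and $H=KF$.

\begin{definition}
A subgroup $J$ with $F\subseteq J\subseteq H$ is \emph{admissible} if $B=K\cap J$ is generated by $A$ and finitely many elements. We then denote by $\rho(J)$ the minimal number of generators of the quotient of $B$ by the normal closure of $A$.
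\end{definition}

Note that $J=BF$ and that $t$ normalizes $B$. The proof of the next lemma is a relative form of the finite generation criterion of \cite{BNS}.

\begin{lem}\label{Hadm}
The group $H$ is admissible.
\end{lem}

\begin{proof}
The $H$-module $I=\Ker(\Q[H/F]\to\Q)$ is generated by $xF-F$, which is killed by $D$. Let $(v_i)$ be a transversal of $H/H_U$ and write $Dv_j=\sum_iv_iP_{ij}$ with $P_{ij}\in\Z[H_U]$. Then $v_i^{-1}D=\sum_jP_{ij}v_j^{-1}$. So the elements $\nu_i=v_i^{-1}(xF-F)$, which generate $I$ over $H_U$, satisfy $P\nu=0$.

Truncating the two inverses of $P$, we get $\nu=R^+\nu=R^-\nu$, where the entries of $R^\pm$ are finitely supported in $\{0<\pm\varphi\le c\}$ for some $c$. By induction on $|n|$, every $t^n\nu_i$ lies in the $K$-module generated by the $t^m\nu_j$ with $|m|\le c$. Since $H/F=K/A$, the $K$-module $\Ker(\Q[K/A]\to\Q)$ is finitely generated.

Let $K_0$ be generated by $A$ and by representatives of the finitely many cosets involved in these generators. Then $\Ker(\Q[K/K_0]\to\Q)=0$, that is, $K=K_0$.
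\end{proof}

Choose a transversal of $F/N$ containing $1$. For $g\in F$ put
$$d_i(g)=\sum_v v'\,\frac{\partial (v'^{-1}gv)}{\partial b_i},$$
where $v$ runs through the transversal and $v'$ represents $gvN$. This is a derivation $F\to\Z[F]$. We apply Lemma~\ref{extend} to $d_i$, restrict to $H_U$, and keep only the terms supported in $U$. We obtain derivations
$$\xi_i^\pm:H_U\longrightarrow\Lambda(H_U,\pm\varphi)$$
which extend $\partial/\partial b_i$. They satisfy Theorem~\ref{bounded}, and \eqref{compare} holds for them with $d$ the continuous extension of $\partial/\partial b_i$ to $U$.

For $h\in K$, write $\xi_i^\pm(h)=\sum_n\xi^\pm_{i,n}(h)t^n$. Then $\xi^\pm_{i,n}:K\to\Q[K]$ is a derivation extending $\partial/\partial b_{i,n}$. For a fixed $h$, we have $\xi^+_{i,n}(h)=0$ for $n\ll0$ and $\xi^-_{i,n}(h)=0$ for $n\gg0$. Finally let
$$\mathcal P=\{h\in K:\ \xi_i^\pm(h)\in(1-h)\Lambda(H_U,\pm\varphi)\text{ for all $i$ and both signs}\}.$$
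This set is invariant under conjugation in $H_U$.

\begin{lem}\label{freeprod}
Let $J$ be admissible and $B=K\cap J$. Then $B=A*Y$, where $Y$ is finitely generated and every element of $\mathcal P\cap B$ is conjugate in $B$ to an element of $Y$.
\end{lem}

\begin{proof}
Let $B$ be generated by $A$ and a finite set $\mathcal Y$. Choose $c$ such that $\xi^+_{i,n}$ for $n<-c$, and $\xi^-_{i,n}$ for $n>c$, vanish on $\mathcal Y$. Put
$$A_0=\gp{b_{i,n}:|n|\le c},\qquad A_1=\gp{b_{i,n}:|n|>c},\qquad B_0=\gp{A_0,\mathcal Y}.$$
For each basis element $b$ of $A_1$, one of the $\xi^\pm_{i,n}$, which we call $\xi_b$, takes the value $1$ at $b$ and vanishes on $B_0$ and on the other basis elements.

We have $B=B_0*A_1$. Otherwise a shortest relation would describe an embedded circuit in the Cayley graph of $B$ with respect to $B_0$ and the basis of $A_1$. This circuit would contain an edge labelled by some $b$, and $\xi_b$ would not vanish on the relation.

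Consider the Bass--Serre tree of the graph of groups with one vertex group $B_0$ and one loop for each $b$. If $h\in B$ is hyperbolic and its axis has an edge labelled by $b$, then the image of $\xi_b(h)$ in $\Q[\gp h\backslash K]$ is non-zero, so $h\notin\mathcal P$. Hence the elements of $\mathcal P\cap B$ are conjugate into $B_0$.

Conjugating the decomposition $B=B_0*A_1$ by $t^{2c+1}$, we get a decomposition $B=A_0*B_1$ in which the elements of $\mathcal P\cap B$ are conjugate into $B_1$. Apply Kurosh's theorem to the subgroup $B_0$ of $A_0*B_1$. It gives $B_0=A_0*Y$, where the elements of $\mathcal P\cap B_0$ are conjugate into $Y$. Thus $B=A*Y$.
\end{proof}

Let us recall the train track theorem. A \emph{free factor system} of a group $B$ is the set of conjugacy classes of the non-trivial subgroups $B_j$ in a decomposition $B=B_1*\dots*B_p*F_q$, where $F_q$ is free of finite rank $q$. Such systems are ordered by inclusion up to conjugacy. A system is \emph{proper} if it is not the class of $B$ itself.

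Suppose that a system is maximal among the proper systems invariant under an automorphism $\vartheta$. Then there is a minimal cocompact $B$-tree $T$ with trivial edge stabilizers, whose non-trivial vertex stabilizers are the conjugates of the $B_j$, and a map $f:T\to T$ with the following properties. It sends vertices to vertices and satisfies $f(gz)=\vartheta(g)f(z)$. All its iterates are injective on each edge, and its transition matrix on the orbits of edges is irreducible. This is the extension to free products of a theorem of Bestvina and Handel \cite{BH}; see \cite{FM}, \S8, and \cite{Lym}, Theorem 1. The $B_j$ need not be finitely generated.

\begin{prop}\label{virtual}
Let $J\ne F$ be admissible and $B=K\cap J$. For some $m\ge1$, the group $B\gp{t^m}$ has a non-trivial splitting over an infinite cyclic group in which $A\gp{t^m}$ is elliptic.
\end{prop}

\begin{proof}
Consider the free factor systems of $B$ such that $A$, and each element of $\mathcal P\cap B$, is conjugate into one of the factors. By Lemma~\ref{freeprod} there is a proper one, since $Y\ne1$. By Grushko's theorem $p+2q$ is bounded on these systems, and it increases strictly when the system decreases. By Kurosh's theorem any two of them have a common lower bound of the same kind. So there is a smallest one, which is proper and invariant under conjugation by $t$.

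Choose a proper system above it which is invariant under a positive power $s=t^m$, and maximal with this property. Let $T$ and $f$ be given by the train track theorem for $\vartheta(g)=s^{-1}gs$. Let $v_0$ be the vertex fixed by $A$, and let $B_1$ be its stabilizer.

If the transition matrix is a permutation matrix, then $f$ is an automorphism of $T$ fixing $v_0$. Letting $s^{-1}$ act by $f$, and subdividing if necessary, we get an action of $B\gp s$ with infinite cyclic edge stabilizers. The proposition follows in this case.

We show that the other case does not occur. In that case the Perron--Frobenius eigenvalue is greater than $1$. After replacing $f$ and $s$ by powers, there is an oriented edge $e$ such that the path $f(e)$ contains two translates $g_1e$ and $g_2e$, in this order and with positive orientation. In particular $g_1^{-1}g_2$ is hyperbolic on $T$.

Put $\gamma_1=sg_1$ and $\gamma_2=sg_2$. Fix $i$ and drop it from the notation. Since $\varphi(\gamma_l)=m>0$, we can define
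$$\sigma_l^\pm=(1-\gamma_l)^{-1}\xi^\pm(\gamma_l)\quad(l=1,2),\qquad \tau^\pm=\sigma_2^\pm-\sigma_1^\pm .$$
Note that $\sigma_l^+=\lim_{j\to\infty}\xi^+(\gamma_l^j)$.

\emph{Step 1. We have $\gamma_l\supp\tau^+\subseteq\supp\tau^+$ for $l=1,2$.}
For each oriented edge $\varepsilon$ with origin in $Bv_0$, choose $\beta(\varepsilon)\in B$ such that this origin is $\beta(\varepsilon)v_0$. As $B$ acts freely on the edges, we can arrange that $\beta(g\varepsilon)=g\beta(\varepsilon)$. To a turn $(\varepsilon,\varepsilon')$ at a vertex $gv_0$ we attach the element
$$\xi^+_n(\beta(\varepsilon'))-\xi^+_n(\beta(\varepsilon)).$$
The group $B_1$ is a retract of $B$, so it is generated by $A$ and finitely many elements. Therefore $\xi_n^+(B_1)\subseteq\Q[B_1]$ for $n\ll0$, and the above element is then supported in $gB_1$.

For two edges $e_1,e_2$, let $\Delta_n(e_1,e_2)$ be the sum of these elements over the turns, at vertices of $Bv_0$, of the geodesic from the midpoint of $e_1$ to that of $e_2$. This function is equivariant, and $\Delta_n(e_1,e_2)+\Delta_n(e_2,e_3)=\Delta_n(e_1,e_3)$. So $g\mapsto\Delta_n(e,ge)$ is a derivation. If $\beta(\varepsilon_0)=1$, then $\Delta_n(\varepsilon_0,g\varepsilon_0)=\xi_n^+(g)$ for all $g\in A$, while $\Delta_n(e,\varepsilon_0)=0$ for $n\ll0$. On any fixed finite subset of $B$, both derivations vanish for $n\ll0$. Hence there is $c$ such that
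\begin{equation}\label{turns}
\xi_n^+(g')-\xi_n^+(g)=\Delta_n(ge,g'e)\qquad\text{for all } g,g'\in B,\ n\le-c .
\end{equation}
For $c$ large enough, distinct turns of a geodesic contribute to distinct cosets of $B_1$. So the support of \eqref{turns} can only decrease when the geodesic is replaced by a subsegment.

For a word $\omega=l_1\dots l_j$ in the letters $1,2$, write $\gamma_\omega=\gamma_{l_1}\cdots\gamma_{l_j}=s^jg_\omega$. Then $g_{l\omega}=\vartheta^j(g_l)g_\omega$. By induction, the edges $g_\omega e$ occur in the geodesic $f^j(e)$ in lexicographic order. As $\xi^+(s)=0$, we have $\xi^+(\gamma_\omega)=s^j\xi^+(g_\omega)$. The words $l1^{j-1}$ and $l2^{j-1}$ lie between $1^j$ and $2^j$. Consequently, inside $\{\varphi\le mj-c\}$,
$$\supp\Big(\gamma_l\big(\xi^+(\gamma_2^{j-1})-\xi^+(\gamma_1^{j-1})\big)\Big)\subseteq\supp\big(\xi^+(\gamma_2^j)-\xi^+(\gamma_1^j)\big).$$
We conclude by letting $j$ tend to infinity.

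\emph{Step 2. We have $\tau^+=\tau^-=0$.}
Let $V$ be small, with $\gamma_1,\gamma_2\notin V$. Replacing $\delta$ in \eqref{compare} by a multiple, we may assume that $\delta=q_l(1-\gamma_l)$ in $\Z[H_U/(H\cap V')]$ for $l=1,2$. Put $f_l=\delta\,\overline{d(\gamma_l)}$. Then
$$\delta^2\,\overline{\tau^+}=\delta^2\,\overline{\tau^-}=q_2f_2-q_1f_1=:\kappa .$$
By (a) and (b), it suffices to show that $\kappa=0$.

Suppose not, and choose a finite quotient $Q$ of $U/V'$ such that $\kappa\delta\ne0$ in $\Z[Q]$. Let $\Omega=\delta\Z[Q]$. Being central in the semisimple algebra $\Q[Q]$, the element $\delta$ acts invertibly on $\Omega\otimes\Q$. The formula $\alpha(g)=d(g)\delta$ defines a continuous derivation $U\to\Omega\otimes\Zh$. For $h\in H_U$ we have $\delta\alpha(h)\in\Omega$ by \eqref{compare}, hence $\alpha(h)\in\Omega$.

So $H_U$ acts affinely on $\Omega\otimes\Q$ by $h\cdot z=hz+\alpha(h)$. The element $\gamma_l$ has the unique fixed point $\delta^{-2}q_lf_l\delta$, and in particular it acts with finite order. These two fixed points are distinct, since $\kappa\delta\neq0$.

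Let $W\subseteq U$ be an open normal subgroup of $G$ acting trivially on $\Omega$. Theorem~\ref{bounded} applies to the coordinates of $\alpha|_W$. Hence $\alpha$ takes finitely many values on $\supp\xi^+(\gamma_l)$. Since $\sigma_l^+=\sum_{j\ge0}\gamma_l^j\xi^+(\gamma_l)$ and $\alpha(\gamma_l h)=\gamma_l\cdot\alpha(h)$, the set $\alpha(\supp\tau^+)$ is finite. It is non-empty, and by Step 1 it is permuted by $\gamma_1$ and by $\gamma_2$. Its barycenter is a common fixed point, which is a contradiction.

Now Step 2 holds for every $i$. It shows that $\xi^\pm(\gamma)=(1-\gamma)\sigma_1^\pm$ for $\gamma=\gamma_1,\gamma_2$, and hence for all $\gamma\in\gp{\gamma_1,\gamma_2}$. Thus $g_1^{-1}g_2=\gamma_1^{-1}\gamma_2$ belongs to $\mathcal P\cap B$ and is elliptic on $T$. This contradiction completes the proof.
\end{proof}

\begin{thm}\label{hierarchy}
Let $J\ne F$ be admissible. Then $J$ acts on a tree with cyclic edge stabilizers, in such a way that $F$ fixes a vertex $v$, the stabilizer $J_v$ is admissible, and $\rho(J_v)<\rho(J)$.
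\end{thm}

\begin{proof}
Let $m$ be as in Proposition~\ref{virtual}, and put $J_m=B\gp{t^m}$ and $N_m=A\gp{t^m}$. Then $J/J_m=F/N_m$ is finite. The finitely generated torsion-free group
$$J^+=J*_F(F\times\Z^2)$$
acts on this set, with $\Z^2$ acting trivially. The stabilizer of the base point is $J_m*_{N_m}(N_m\times\Z^2)$, which splits over an infinite cyclic group $C$. Hence the pair $(J^+,C)$ has more than one end.

The algebraic annulus theorem \cite{DS} says that a finitely generated one-ended group with such a subgroup either splits over a two-ended subgroup or is virtually a surface group. The latter is impossible here, as $J^+$ contains $\Z^3$. If $J^+$ is not one-ended, it splits over the trivial group by Stallings' theorem. In both cases $J^+$ acts on a tree with cyclic edge stabilizers and without a global fixed point.

In such an action every subgroup $\Z^3$ is elliptic, and a non-cyclic subgroup fixes at most one vertex. So $\Z^2$ fixes a unique vertex $v$. Then $F$ fixes $v$, and $J$ does not.

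Restrict the action to the convex hull of $Jv=Bv$. As $B$ is generated by $A$, which fixes $v$, and by finitely many elements, it has finitely many orbits of edges. The stabilizer of an edge in $B\gp t$ therefore has non-zero image under $\varphi$. Being cyclic, it meets $B$ trivially. Hence $B=B_v*B_2$ with $B_2\ne1$. So $J_v$ is admissible, and $\rho(J_v)<\rho(J)$ by Grushko's theorem.
\end{proof}

\section{Equations with a single coefficient}\label{single}

In this section we describe the solutions of the equations whose coefficients lie in a cyclic group (Propositions~\ref{exponent} and \ref{amalgam}). We then show that taking roots or conjugating elements leads to nothing new (Theorem~\ref{closed}).

\begin{definition}
Let $u\in F\setminus\{1\}$ be an element which is not a proper power. We say that $y\in G$ is \emph{$u$-special} if $u,y$ are not a basis of a free group of rank two. We denote by $\Sigma$ the set of products $gy$, where $g\in F$ and $y$ is $u$-special for some $u$.
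\end{definition}

The set $\Sigma$ contains $F$. It is stable under inversion and under multiplication by $F$ on both sides.

Recall that the closed subgroups of $G_p$ are free pro-$p$ groups. So two elements of $G_p$ either lie in a procyclic subgroup or form a basis of a free pro-$p$ group of rank two. The centralizer of a non-trivial element is procyclic.

Let $y$ be $u$-special. After a conjugation in $F$, we assume that $u$ is cyclically reduced. Put $L=\gp{u,y}$ and let $\Pi$ be its closure in $G$.

\begin{lem}\label{kappa}
We have $\Pi\cap F=\gp u$. There is a continuous derivation $\kappa:\Pi\to\Zh[[\Pi]]$ with $\kappa(u)=1$.
\end{lem}

\begin{proof}
The images of $u$ and $y$ in $G_p$ satisfy a relation, so they commute. As $F$ embeds in $G_p$, the first assertion follows.

Choose $i$ with $\partial_iu\ne0$. Then $\partial_iu=\sum_j\pm s_j$, where the $s_j\in F$ lie in distinct cosets $\Pi s_j$. Let $\pi:G\to\Pi$ be a continuous left $\Pi$-equivariant map. Let $\chi:\Pi\backslash G\to\Z$ be locally constant, with value $1$ at $\Pi s_1$ and $0$ at the other $\Pi s_j$. The formula $g\mapsto\pm\chi(\Pi g)\pi(g)\pi(s_1)^{-1}$ defines a continuous $\Pi$-linear map $\Zh[[G]]\to\Zh[[\Pi]]$. We take for $\kappa$ its composition with $\partial_i$.
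\end{proof}

Composing $\kappa$ with the augmentation gives a homomorphism $\Pi\to\Zh$ which sends $u$ to $1$. Let $\lambda\in\Zh$ be the image of $y$.

\begin{prop}\label{exponent}
For every prime $p$, we have $y\equiv u^\lambda\pmod{O_p'}$.
\end{prop}

\begin{proof}
Let $u_*$ be the prime-to-$p$ component of $u$ in $\cgp u$, and let $R$ be the closed normal subgroup of $\Pi$ generated by $u_*$. Then $R\subseteq O_p$.

Let $\Pi_1\supseteq R$ be open in $\Pi$. We first show that $\Pi_1/R\Pi_1'$ is torsion-free. Let $\Pi_1\pi_j$ be representatives of the orbits of $u$ on $\Pi_1\backslash\Pi$. Their lengths $n_j$ are powers of $p$. Put $u_j=\pi_ju^{n_j}\pi_j^{-1}$. The derivation $\kappa$ induces a homomorphism $\Pi_1\to\Zh[\Pi_1\backslash\Pi]$, which sends $u_j$ to the sum of the points of the $j$-th orbit. So the $u_j$ form a basis of a free direct summand of the torsion-free $\Zh$-module $\Pi_1/\Pi_1'$. The image of $R$ is the prime-to-$p$ part of this summand, whence our assertion. As in Lemma~\ref{basic}(1), it follows that $\Pi/R\Pi_0'$ is torsion-free for every open normal subgroup $\Pi_0\supseteq R$.

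We claim that $\Pi=\cgp uR$. Suppose the contrary. The image of $u$ in $\Pi/R$ has infinite order. So a shortest relation between the images of $u$ and $y$ involves $y$, and its derivative $D_0$ with respect to $y$ is non-zero in $\Z[LR/R]$. Choose $\Pi_0$ such that $y\notin\gp u\Pi_0$ and $D_0$ is non-zero modulo $\Pi_0$.

By Lemma~\ref{domain}, applied to the image of $L$ in $\Pi/R\Pi_0'$, the element $D_0$ has a non-zero central left multiple $\delta$ supported in $\Pi_0/R\Pi_0'$. Let $Q$ be a finite quotient of $\Pi/R\Pi_0'$, lying over $\Pi/\Pi_0$, in which $\delta\neq0$.

The derivation $\Pi\to\Z_p[Q]$ induced by $\kappa$ restricts on $R$ to an equivariant homomorphism, which kills $u_*$. So it factors through $\Pi/R$. The derivation
$$\iota(g)=(g-1)-\kappa(g)(u-1)$$
vanishes at $u$. Hence $D_0\,\iota(y)=0$, and $\iota(y)$ annihilates $\Omega=\delta\Z_p[Q]$. It follows that every vector of $\Omega/p\Omega$ fixed by $u$ is fixed by $y$.

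But $\Omega$ is the direct sum of its non-zero pieces supported on the cosets of $\Pi_0$. Since $u$ is a $p$-element of $Q$, it fixes a non-zero vector in the reduction modulo $p$ of the sum of the pieces supported on $\gp u\Pi_0$. Such a vector is not fixed by $y\notin\gp u\Pi_0$. This proves the claim.

By the claim, $\Pi$ fixes the class of $u_*$ in $R/R'$. So $R\subseteq\cgp uR'$, and $y\equiv u^\mu\pmod{R'}$ for some $\mu\in\Zh$. Applying the homomorphism $\Pi\to\Zh$ gives $\mu=\lambda$.
\end{proof}

For the rest of this section, fix a prime $p$ and let $V_u$ be the inverse image in $G$ of the last term of the Frattini series of $G_p$ which contains $u$. It is an open normal subgroup, with $u\in V_u\setminus V_u'$ and $O_p'\subseteq V_u'$.

\begin{prop}\label{amalgam}
The natural map $F*_{\gp u}L\to\gp{F,y}$ is an isomorphism. If $\lambda\in\Z$, then $y=u^\lambda$.
\end{prop}

\begin{proof}
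Let $D,D_1\in\Z[L]$ be the derivatives, with respect to $y$ and to $u$, of a shortest relation between $u$ and $y$. Then $D\ne0$. We apply \S\ref{novikov} to $H=\gp{F,y}$, to this relation and to $\Theta=\{D,1-u\}$. Let $\xi:H\to(\Lambda^+)^r$ extend $\partial$, and put $\sigma=(1-u)^{-1}\partial u$. The derivations $\xi$ and $h\mapsto(1-h)\sigma$ agree at $u$. Both satisfy $D\,d(y)+D_1\,d(u)=0$, and $D$ acts injectively. Therefore
\begin{equation}\label{inner}
\xi(h)=(1-h)\sigma\qquad\text{for all }h\in L .
\end{equation}

The part of $\sigma$ outside $\Ax(u)$ is killed by $1-u$, so $\sigma$ is supported in $\Ax(u)$. Its support is infinite, as $\partial u$ is non-zero modulo $\gp u$. Moreover, $h\Ax(u)\cap\Ax(u)$ is finite for $h\in H\setminus\gp u$. Hence a non-empty sum $\sum\pm h_j\sigma$ has infinite support whenever the cosets $h_j\gp u$ are distinct.

Suppose that the natural map is not injective. Then the graph with vertices $H/F\sqcup H/L$ and edges $H/\gp u$ contains an embedded circuit. This gives a relation $g_1l_1\cdots g_nl_n=1$, with $g_j\in F$ and $l_j\in L$, whose $2n$ non-empty prefixes $h_j$ lie in distinct cosets of $\gp u$. Applying $\xi$ and \eqref{inner}, we find that $\sum\pm h_j\sigma$ has finite support, which is impossible.

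Now suppose that $\lambda\in\Z$ and $y\notin\gp u$. By \eqref{inner}, there are $s\in F$ and $i$ such that $\supp\xi(y)$ contains the edges $(s(s^{-1}us)^j,i)$ for infinitely many $j$. Choose a homomorphism $\psi:F\cap V_u\to\Z$ with $\psi(s^{-1}us)\ne0$, and extend it continuously to $V_u$. By Proposition~\ref{exponent} we have $H\subseteq FV_u'$, so $\psi(H\cap V_u)\subseteq\Z$. This contradicts Theorem~\ref{bounded}. Thus $y\in\gp u$, and then $y=u^\lambda$.
\end{proof}

\begin{thm}\label{closed}
Let $x\in G$. Suppose that $x^n\in\Sigma$ for some $n\ge2$, or that $xu_1x^{-1}\in\Sigma$ for some $u_1\in F\setminus\{1\}$. Then $x\in\Sigma$.
\end{thm}

\begin{proof}
Call $h$ the element $x^n$ or $xu_1x^{-1}$, and write $h=gy$ with $y$, $u$ and $\lambda$ as above. If $\lambda\in\Z$, then $h\in F$ by Proposition~\ref{amalgam}, and we conclude by Lemma~\ref{basic}. So assume $\lambda\notin\Z$.

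Suppose first that $g=u^j$. Then $h$ is $u$-special. If $h=x^n$, then $x$ is $u$-special too. If $h=xu_1x^{-1}$, then the class of $h$ in $V_u/V_u'$ lies in the abelianization of $F\cap V_u$, because $G=FV_u$. This class is $j+\lambda$ times the non-zero class of $u$, which contradicts $\lambda\notin\Z$.

It remains to exclude the case $g\notin\gp u$. We take for $p$ a prime divisor of $n$ in the first case, and any prime in the second. From now on all elements are replaced by their images in $G_p$, and all measures by their images on $G_p\times\{1,\dots,r\}$, the coefficients remaining in $\Zh$. Then $\partial$ is a homomorphism on $O_p$, so it kills $O_p'$. By Proposition~\ref{exponent},
\begin{equation}\label{measure}
h=gu^\lambda,\qquad \partial h=\partial g+g\,\mu\,\partial u .
\end{equation}
Here $\mu$ is the measure on $C=\cgp u\cong\Z_p$ obtained as the limit of $1+u+\dots+u^{j-1}$ when $j$ tends to $\lambda$ in $\Zh$. The mass of a coset of the subgroup of index $p^k$ is $(\lambda-j_0)/p^k$ for some $j_0\in\Z$. It is non-zero, so the support of $\mu$ is all of $C$.

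Since $g$ does not commute with $u$, the element $h$ does not commute with $gug^{-1}$. Let $\Xi$ be the centralizer of $h$ in $G_p$. It is procyclic and $\Xi\cap gCg^{-1}=1$. So $C$ acts freely on the orbit of the point $o=\Xi g$ of $\Xi\backslash G_p$.

\emph{For $f\in F\setminus\gp u$, the closed set $\{z\in C: ozf\in oC\}$ has empty interior.} Otherwise it contains $z_0$, $z_0c$ and $z_0c^2$ for some $c\in C\setminus\{1\}$. Let $\Xi_1$ be the stabilizer of $oz_0f\in oC$, and put $c_1=f^{-1}cf$. Then $c_1$ and $c_1^2$ belong to $\Xi_1C$. As $\Xi_1\cap C=1$, generators of $\Xi_1$ and of $C$ form a basis of a free pro-$p$ group. Write $c_1=\alpha\beta$ with $\alpha\in\Xi_1$ and $\beta\in C$. Passing to the abelianization of this group shows that $c_1^2=\alpha^2\beta^2$. So $\alpha$ and $\beta$ commute, and one of them is trivial. If $\alpha=1$, then $f^{-1}uf$ commutes with $u$, so $f\in\gp u$. If $\beta=1$, then $c$ fixes $oz_0$. Both are impossible.

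Let $\varepsilon_1,\dots,\varepsilon_l$ be the edges in the support of $\partial u$. By \eqref{measure}, the measure $\partial h$ is supported in
$$\mathcal Z=\supp\partial g\ \cup\ gC\varepsilon_1\cup\dots\cup gC\varepsilon_l .$$
The $\varepsilon_j$ lie in distinct $\gp u$-orbits. By the previous paragraph, there is a non-empty compact open subset $C_0$ of $C$ such that, for $z\in C_0$, the orbit $\Xi gz\varepsilon_1$ meets neither $\supp\partial g$ nor $gC\varepsilon_j$ for $j\ge2$. It then meets $\mathcal Z$ only in $gz\varepsilon_1$.

Let $\Xi_0=\cgp h\subseteq\Xi$, and let $\nu$ be the image of $\partial h$ modulo the left action of $\Xi_0$. On the image of $gC_0\varepsilon_1$, the measure $\nu$ is a copy of $\pm\mu|_{C_0}$. Hence $\supp\nu$ contains the infinitely many distinct points $\Xi_0gz\varepsilon_1$, $z\in C_0$.

If $h=xu_1x^{-1}$, then $\partial h=(1-h)\partial x+x\,\partial u_1$. So $\nu$ has finite support, a contradiction.

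If $h=x^n$, then $x\in\Xi\setminus\Xi_0$ because $p$ divides $n$. The identity $(x-1)\partial h=(h-1)\partial x$ shows that $\nu$ is invariant under $x$. So for $z\in C_0$ the set $\Xi_0xgz\varepsilon_1$ meets $\mathcal Z$, necessarily in $gz\varepsilon_1$. This gives $x\in\Xi_0$, again a contradiction.
\end{proof}

\section{Solutions of equations in one unknown}\label{final}

We now combine Theorems~\ref{hierarchy} and \ref{closed} to prove the results announced in \S\ref{intro}. The link between them is the following lemma, whose proof is an instance of the Nielsen method for groups acting on trees (compare \cite{We}).

\begin{lem}\label{fold}
Let $F\subseteq J\subseteq G$ be a group acting on a tree $T$ with cyclic edge stabilizers, and suppose that $F$ fixes a vertex $v$. If the algebraic elements of $J_v$ belong to $\Sigma$, then so do all the algebraic elements of $J$.
\end{lem}

\begin{proof}
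Let $T_F$ be the union of the fixed trees of the non-trivial elements of $F$. It is an $F$-invariant subtree containing $v$. By Lemma~\ref{basic}(3), the stabilizer in $J$ of an edge of $T_F$ is contained in $F$. For a vertex $z\ne v$ of $T_F$, the group $F_z$ is infinite cyclic.

Let $x\in J$ be algebraic. We are free to invert $x$ and to multiply it by elements of $F$.

\emph{Case 1. The element $x$ fixes a vertex $z$ of $T_F$.} If $z=v$, the hypothesis applies. Otherwise let $e$ be the first edge of $[z,v]$. Its stabilizer in $J$ is $F_z$. Put $L=\gp{F_z,x}$. For $g\in F\setminus F_z$, the segment $[z,gz]$ begins with $e$ and ends with $ge$ reversed. For $l\in L\setminus F_z$, we have $lz=z$ and $le\ne e$. So an alternating product $g_1l_1\cdots g_nl_n$ of such elements moves $z$ along a path without backtracking. Hence $F*_{F_z}L$ embeds in $J$. As $x$ is algebraic, $L$ is not the free product of $F_z$ and of an infinite cyclic group generated by $x$. Thus $x$ is $u$-special, where $u$ generates the centralizer of $F_z$ in $F$.

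\emph{Case 2. There are vertices $z,z'$ of $T_F$ with $z=xz'$.} If $z'\in Fz$, we are reduced to Case 1. Otherwise, after inverting $x$ if necessary, we have $z'\ne v$. Write $F_{z'}=\gp{u_1}$ and $y=xu_1x^{-1}$. Then $y$ fixes $z$. If $y$ is algebraic, then $y\in\Sigma$ by Case 1, and $x\in\Sigma$ by Theorem~\ref{closed}.

Suppose that $y$ is not algebraic. Take the Bass--Serre tree of $F*\gp X$, viewed as an HNN extension of $F$. Replace each vertex $gF$ by a copy $gT_F$ of $T_F$, and replace the edges by the identifications $gz\sim gXz'$. We obtain a tree $\widetilde T$ and an equivariant map $\widetilde T\to T$, which is injective on each copy.

Since $z'\notin Fz$, the stabilizer of $z$ in $\widetilde T$ is $F_z*\gp{Xu_1X^{-1}}$. It embeds in $J$ by our assumption on $y$. The copies through $z$ correspond to the conjugates of the two free factors, and an edge at $z$ in such a copy is fixed by a non-trivial element of the corresponding conjugate. So the stabilizers of two edges at $z$ in different copies generate a non-abelian subgroup of $J$, and these edges have distinct images in $T$. Hence $\widetilde T\to T$ is locally injective, and therefore injective. The kernel of $F*\gp X\to J$ then fixes $z$ and is trivial. This is absurd.

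\emph{Case 3. The trees $T_F$ and $xT_F$ are disjoint.} Let $e_+$ and $e_-$ be the first edges of the bridges from $T_F$ to $xT_F$ and to $x^{-1}T_F$. Their stabilizers in $F$ are trivial. A reduced word in $F$ and $x^{\pm1}$ defines a chain of translates of $T_F$ joined by bridges. If $e_+\notin Fe_-$, this chain has no backtracking and $x$ is not algebraic. So, after multiplying $x$ on the right by an element of $F$, we have $e_+=e_-=e$.

Let $z\in T_F$ be the origin of $e$. Both $xz$ and $x^{-1}z$ lie beyond $e$, hence so does the axis or the fixed tree of $x$. Therefore, whenever $x^kz\ne z$, the segment $[z,x^kz]$ begins with $e$ and ends with $x^ke$ reversed.

Let $y=x^n$, with $n=0$ or $n\ge2$, generate the stabilizer of $z$ in $\gp x$. Then $y$ fixes $e$. If $n\geq2$ and $y$ is algebraic, we conclude by Case 1 and Theorem~\ref{closed}.

Otherwise $F_1=\gp{F,y}$ is the free product $F*\gp y$. The stabilizer of $e$ in $F_1$ is $\gp y$: this is clear if $n=0$, and otherwise it is a cyclic group containing $y$. So $e$ is not an edge of the subtree $T_1=F_1T_F$. A reduced word of the amalgam $F_1*_{\gp y}\gp x\cong F*\gp X$ defines a chain of translates of $T_1$, joined by translates of the segments $[z,x^kz]$. This chain has no backtracking. So $x$ is not algebraic, which is absurd.
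\end{proof}

\begin{prop}\label{algebraic}
Every algebraic element of $G$ belongs to $\Sigma$.
\end{prop}

\begin{proof}
Let $x$ be algebraic and $H=\gp{F,x}$. We show by induction on $\rho(J)$ that the algebraic elements of any admissible subgroup $J$ belong to $\Sigma$. This is clear for $J=F$. For $J\neq F$ it follows from Theorem~\ref{hierarchy} and Lemma~\ref{fold}. By Lemma~\ref{Hadm} we may take $J=H$.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a non-trivial system of equations in one unknown over $F$, and let $x\in S(G)\setminus F$. Then there are $g,u\in F$ with $u\ne1$, and $\lambda\in\Zh\setminus\Z$, such that $g\gp u\subseteq S(F)$ and $x\equiv gu^\lambda\pmod{O_p'}$ for all primes $p$.
\end{thm}

\begin{proof}
By Proposition~\ref{algebraic}, we have $x=gy$ with $y$ $u$-special. Let $L$ and $\lambda$ be as in \S\ref{single}. The congruence is Proposition~\ref{exponent}, and $\lambda\notin\Z$ by Proposition~\ref{amalgam}.

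The image of $L$ in $\Zh$ is then free abelian with basis $1,\lambda$. So for each $n\in\Z$ there is a homomorphism $L\to\gp u$ which fixes $u$ and sends $y$ to $u^n$. By Proposition~\ref{amalgam}, it extends to a retraction $\gp{F,x}\to F$. This retraction sends the solution $x$ to $gu^n$, which is therefore a solution.
\end{proof}

\begin{cor}\label{hasse}
A system of equations in one unknown over $F$ which has a solution in every finite solvable quotient of $F$ has a solution in $F$.
\end{cor}

\begin{proof}
We may assume that the system $S$ is non-trivial. By compactness $S(G)\ne\emptyset$, and Theorem~\ref{main} applies.
\end{proof}

\begin{cor}\label{finite}
If $S(F)$ is finite, then $S(G)=S(F)$.
\end{cor}

\begin{proof}
The system is non-trivial, and $S(F)$ contains no coset $g\gp u$ with $u\neq1$.
\end{proof}

\begin{cor}
Let $\Gamma$ be a group generated by a subgroup $F$, free of finite rank $r\ge 2$, and by one further element. Then $F$ is a retract of $\Gamma$ if and only if every homomorphism from $F$ to a finite solvable group extends to $\Gamma$.
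\end{cor}

\begin{proof}
Apply Corollary~\ref{hasse} to the kernel of $F*\gp X\to\Gamma$.
\end{proof}

\begin{example}\label{nilp}
Let $F=\gp{a,b}$. The equation $X^2aX^{-1}a^{-1}=b$ has exponent sum $1$ in $X$, so it can be solved in every nilpotent quotient by induction on the class. Send $a$ to a transposition and $b$ to a $3$-cycle in the symmetric group on three letters. A solution would be an even permutation, and the left-hand side would be $X^3=1$. So one cannot replace ``solvable'' by ``nilpotent'' in Corollary~\ref{hasse}.
\end{example}

\begin{rem}
Theorem~\ref{main} shows that $S(F)$ and $S(G)$ have the same image in every finite nilpotent quotient of $F$. We do not prove that $S(F)$ is dense in $S(G)$ when it is infinite. By Proposition~\ref{algebraic}, this would follow if every $u$-special element belonged to $\cgp u$.
\end{rem}

\end{document}
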